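# Denoising sparse low-rank matrices: exact minimax rates at the computational threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** We estimate an $m\times n$ matrix of rank at most $r$, supported on an unknown $k\times l$ block, in Gaussian noise. We give an adaptive polynomial-time estimator that attains the minimax rate, with no logarithmic loss, in every Schatten-$q$ norm with $q\le 2$. It needs no bound on the condition number, and its signal requirement does not grow with the rank. We also bound its risk for every $q\in[1,\infty]$ and every signal strength. Under the bipartite planted clique conjecture, these bounds have the best exponents achievable in polynomial time, both above and below the signal threshold. For $q>4$, a computational gap can persist however strong the signal is.

## 1. Setting and previous results

We observe $X=M+Z\in\mathbb R^{m\times n}$, where $Z$ has independent $N(0,1)$ entries. Any known noise level reduces to this case by scaling.

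Let $1\le r\le k\wedge l$, $k\le m$, $l\le n$ and $d\ge0$. The class $\mathcal F(d)$ consists of the matrices with

- at most $k$ nonzero rows and at most $l$ nonzero columns,
- rank at most $r$,
- every nonzero singular value at least $d$.

Thus $\mathcal F(0)$ imposes no signal condition. As in [1, 2], we assume $m,n\ge2$ and $\gamma^{-1}\le\log m/\log n\le\gamma$ for a constant $\gamma$. Constants, including those in $\lesssim$, depend only on $\gamma$ unless indicated.

Write $\|\cdot\|_q$ for the Schatten-$q$ norm, $\|\cdot\|$ for the operator norm, and $\|A\|_{(s)}=(\sum_{j\le s}\sigma_j(A)^2)^{1/2}$. Put

$$H=k\log\frac{em}{k}+l\log\frac{en}{l},\qquad \psi_s=s(k+l)+H,\qquad \Psi_q=r^{2/q}(k+l)+r^{(2/q-1)_+}H .$$

To my knowledge, the best polynomial-time guarantees for this problem are the following.

**Yang, Ma and Buja [1]** treat $q\in[1,2]$ and $m\ge n$. They prove a minimax lower bound of order $(r^{2/q-1}d^2)\wedge\Psi_q$. Their adaptive estimator has squared error of order
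$$r^{2/q}(k+l+\log m)+r^{2/q-1}(k+l)\log m$$
with high probability. Their assumptions include a bounded condition number, $k\vee l\le cn$, and
$$d^2\gtrsim r\big(k\sqrt{n\log m}+l\sqrt{m\log m}\big).\tag{1}$$

**Zhang and Han [2, Theorem 1]** treat tensors of known rank, with no bound on the condition number. For matrices, their squared Frobenius error is of order $r(k+l)+k\log m+l\log n$, provided
$$d^2\gtrsim kl\log(mn)+r^2(k+l)^2.\tag{2}$$

Several related problems have also been studied. Ma, Ma and Sun [3] obtain near-optimal rates for a regression version. Without a rank constraint, Ma and Wu find the minimax rates in all unitarily invariant norms [4], and show that computational hardness depends on the Schatten index [5]. In sparse PCA, Deshpande and Montanari [6] reduce the sample requirement from $k^2\log p$ to $k^2\log(p/k^2)$.

## 2. New results

Put $x=m/k^2$ and $y=n/l^2$. To state the bounds, transpose if necessary so that $x\ge y$. The estimator does not need to know this orientation. Define

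$$a_s=k\sqrt{\log(1+s^2x)},\qquad b_s=l\sqrt{\log(1+s^2y)},\qquad a=a_1,\quad b=b_1,$$

$$\rho_k=r\wedge\lceil k/\sqrt m\rceil,\qquad \rho_l=r\wedge\lceil l/\sqrt n\rceil .$$

The signal threshold is

$$\boxed{\ \Lambda=H+ab=H+kl\sqrt{\log(1+m/k^2)\,\log(1+n/l^2)}\ }$$

Up to logarithms, $ab$ equals $(k\wedge\sqrt m)(l\wedge\sqrt n)$.

Fix a sufficiently large constant $C_0$. If $d^2\ge C_0\Lambda$, put $\omega=0$. Otherwise put $\omega=r\wedge\lceil C_0(\psi_r+a_rb)/d^2\rceil$, with $\omega=r$ when $d=0$. Define $\Xi_q$ by the following table.

| | $1\le q\le2$ | $2<q\le\infty$ |
|---|---|---|
| $d^2\ge C_0\Lambda$ | $0$ | $\sqrt r\,(\rho_k^{2/q}a+\rho_l^{2/q}b)$ |
| $d^2<C_0\Lambda$ | $\omega^{2/q-1}a_rb$ | $\rho_k^{2/q}ab$ |

**Theorem 1 (main theorem).** There is a randomized polynomial-time estimator $\widehat M$, using none of $k,l,r,d,q$, with the following property. For every $M\in\mathcal F(d)$, with probability at least $1-C(mn)^{-3}$, it has rank at most $r$, and $\Delta=\widehat M-M$ satisfies, for all $1\le s\le r$,

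$$\sum_{j=1}^s\sigma_j(\Delta)^2\lesssim\psi_s+a_sb,\tag{3}$$

$$\sum_{j=1}^s\sigma_{2\omega+j}(\Delta)^2\lesssim\psi_s+\sqrt r\,(a_s+b_s).\tag{4}$$

On the same event, and also in expectation, for every $q\in[1,\infty]$,
$$\|\widehat M-M\|_q^2\le C_q(\Psi_q+\Xi_q).\tag{5}$$
For $q\le2$ the constant does not depend on $q$.

**Theorem 2 (minimax rate).** Suppose $2r\le k\wedge l$. For every $d\ge0$ and $q\in[1,\infty]$,
$$\inf_{\widehat M}\sup_{M\in\mathcal F(d)}\mathbb E\|\widehat M-M\|_q^2\asymp_q\Psi_q,$$
where the infimum is over all estimators. If $\kappa>1$ and $d^2\ge C_\kappa H$, the lower bound holds already for matrices of rank exactly $r$ with nonzero singular values in $[d,\kappa d]$, which is the class in [1].

For the last theorem, let $n\to\infty$. Write $u\ll v$ if $u\le n^{-c}v$ eventually, for some $c>0$. Write $u\doteq v$ if $u/v=n^{o(1)}$. We use the bipartite planted clique conjecture of Brennan and Bresler [7] in the following form.

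**Hypothesis BPC.** Let $N,p$ grow as positive powers of $n$, and let $k_0\ll\sqrt N$ and $l_0\ll\sqrt p$. No randomized polynomial-time test distinguishes, with error tending to zero, between

- an $N\times p$ matrix of independent fair bits, and
- such a matrix with a uniformly random $k_0\times l_0$ submatrix set to one.

**Theorem 3 (computational optimality).** Assume BPC. Let each of $m,k,l,r,d$ be an efficiently computable sequence of the form $n^{\alpha+o(1)}$, with its own fixed exponent; $d=0$ is also allowed. Suppose $2r\le k\wedge l$, and either $d^2\ge C_0\Lambda$ or $d^2\ll\Lambda$. Then for fixed $q\in[1,\infty]$ and $\varepsilon>0$, no randomized polynomial-time estimator satisfies
$$\sup_{M\in\mathcal F(d)}\mathbb E\|\widehat M-M\|_q^2=O\big(n^{-\varepsilon}(\Psi_q+\Xi_q)\big).$$

Real numbers are handled to polynomially many bits; see [5] for the standard discretization.

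### What is improved

1. **The rate is exact.** For $q\le2$ and $d^2\ge C_0\Lambda$, the risk is $O(\Psi_q)$. This closes the logarithmic gap in [1, 2], adaptively, with no condition-number bound and no restriction on $k/m$ or $l/n$.

2. **The signal condition is weaker and does not involve $r$.** Up to a constant, $\Lambda$ never exceeds the right side of (1) or of (2), and it can be polynomially smaller than both. Take $m=n^2$, $k=l=n^{0.8}$ and $r=n^{0.4}$. Ignoring logarithms, (1) requires $d^2\gtrsim n^{2.2}$ and (2) requires $d^2\gtrsim n^{2.4}$, whereas $\Lambda\doteq n^{1.3}$.

3. **Weak signals are covered.** With no signal condition at all, the squared Frobenius risk is $O(\Psi_2+a_rb)$ and the squared operator-norm risk is $O(\Lambda)$.

4. **There is a transition at $q=4$.** For strong signals, $\Xi_q\lesssim(k+l)\sqrt{r\log(mn)}$. So for $2<q\le4$ the estimator is within a factor $O(\sqrt{\log(mn)})$ of minimax. For $q>4$, $k\le\sqrt m$ and $l\le\sqrt n$, BPC forces a loss of $r^{1/2-2/q}$ up to subpolynomial factors, however large $d$ is.

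Theorems 1 and 2 are unconditional. Theorem 3 is conditional. It identifies exponents, so it does not show that the logarithms in $\Lambda$ and $\Xi_q$ are necessary.

## 3. The estimator

We write $A_S$ for the rows of $A$ indexed by $S$, and $A_{ST}$ for a submatrix. Submatrices are padded with zeros when needed.

The construction adapts three known ideas: splitting Gaussian data and reducing to a row-sparse problem [8], truncated chi-square statistics [9], and spectral reweighting from robust mean estimation [10, 11].

**Independent copies.** Draw independent standard Gaussian matrices $G_1,\dots,G_7$, with average $\bar G$. The matrices $X/\sqrt7+G_i-\bar G$ are independent, with mean $M/\sqrt7$ and standard Gaussian noise. Rescaling changes only constants. We therefore assume that we have independent copies $X_i=M+Z_i$, $i\le7$. Put $t=7\log(mn)$.

**Screening.** For an integer $\theta\ge0$, let $\mathrm{Top}_{\theta,j}(Y)$ be the set of the $j$ rows with the largest scores $\sum_c(Y_{ic}^2-\theta)_+$.

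**Selection.** The input is a list of *blocks* $(R,Y)$. Here $R\subset[m]$, and $Y$ is an $N\times p$ matrix with rows indexed by $R$. The dimensions may vary between blocks. For $w\in[0,1]^m$ and each block, put
$$D=\operatorname{diag}(1-w_i)_{i\in R},\qquad \tau=20\sqrt{(N+t)(p+t)},\qquad G=YY^\top-(p-\tau)I_N .$$
Let $G_+$ be the positive part of $G$. The block imposes the constraint
$$Y^\top DY\preceq(N+\tau)I_p\quad\text{if }p\le N,\qquad\quad G_+^{1/2}DG_+^{1/2}\preceq2\tau I_N\quad\text{if }p>N.\tag{6}$$
Find a $w$ that satisfies all these constraints and minimizes $\sum_iw_i$ to within $1$. Return $S=\{i:w_i\ge1/2\}$.

This is a semidefinite program, and $w=\mathbf 1$ satisfies (6) strictly. Columns are selected in the same way after transposing.

**Truncation.** Let $\mathrm{SVT}(Y;S,T)$ keep those singular components of $Y_{ST}$ whose singular values exceed $\delta=\sqrt{|S|}+\sqrt{|T|}+\sqrt{2t}$.

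**Algorithm.**

1. For all $i\in[m]$, $j\in[n]$ and integers $0\le\theta\le\lceil2\log(mn)\rceil$, form
$$R=\mathrm{Top}_{\theta,i}(X_1),\qquad K=\mathrm{Top}_{0,j}\big(((X_2)_R)^\top\big).$$
Repeat with the roles of rows and columns exchanged. This gives at most $(mn)^3$ candidate pairs $(R,K)$.

2. Select rows $S$ from the list of all blocks $(R,(X_3)_{RK})$. Select columns $T$ from the transposed blocks. Put $\widetilde M=\mathrm{SVT}(X_4;S,T)$.

3. Let $\widetilde U,\widetilde V$ be orthonormal bases of the column and row spaces of $\widetilde M$. For $j\in[m]$, put $R_j=\mathrm{Top}_{0,j}(X_5\widetilde V)$. Select rows $S'$ from the blocks $(R_j,(X_6\widetilde V)_{R_j})$. Select columns $T'$ in the same way from $X_5^\top\widetilde U$ and $X_6^\top\widetilde U$. If $\widetilde M=0$, take $S'=T'=\emptyset$.

4. Output $\widehat M=\mathrm{SVT}(X_7;S\cup S',T\cup T')$.

## 4. Three lemmas

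We use standard Gaussian bounds [12, 13]. For an $N\times p$ standard Gaussian matrix $Z$, each of the following holds with probability at least $1-2e^{-u}$:

$$\|Z\|_{(s)}\le\sqrt s(\sqrt N+\sqrt p)+\sqrt{2u},\tag{7}$$

$$\|Z^\top Z-NI_p\|\le2\sqrt N(\sqrt p+\sqrt{2u})+(\sqrt p+\sqrt{2u})^2.\tag{8}$$

We also use $\mathbb P(\chi^2_N<N-2\sqrt{Nu})\le e^{-u}$.

For $1\le s\le r$, define the screening sizes
$$m_s=m\wedge(2k+\lceil k^2/s^2\rceil),\qquad n_s=n\wedge(2l+\lceil l^2/s^2\rceil).$$
The lemmas do not use $x\ge y$, so each also holds with rows and columns exchanged.

**Lemma 1.** For $1\le s\le r$:

- (a) $k\wedge s\sqrt m\lesssim a_s\le sa$, and $\sqrt k\lesssim a$.
- (b) $s\sqrt{m_s}\lesssim s\sqrt k+(k\wedge s\sqrt m)\lesssim s\sqrt k+a_s$.
- (c) $st+s\sqrt{m_st}\lesssim\psi_s$.
- (d) $\sqrt k\,b_s\lesssim a_sb+sl$.

*Proof.* For $u\ge0$ and $v\ge1$ we have $\log(1+u)\ge(u\wedge1)\log2$ and $\log(1+vu)\le v\log(1+u)$. These give (a). Part (b) follows from the definition of $m_s$ and (a).

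For (c), note that $t\lesssim\log m\le\log(em/k)+k$ and $s\le k$. Hence $st\lesssim\psi_s$, and $s\sqrt{kt}\le s(k+t)\lesssim\psi_s$. If $k\le m^{3/4}$, then $k\sqrt t\lesssim k\log(em/k)$. Otherwise $s\sqrt{mt}\lesssim sk$. Now apply (b).

For (d), if $s^2x\le1$, then $a_s\gtrsim s\sqrt m\ge s\sqrt k$, and $b_s\le sb$ gives the claim. Otherwise $a_s\gtrsim k$, and
$$\log(1+s^2y)\le\log(1+s^2/k)+\log(1+ky)\le s^2/k+k\log(1+y).$$
This gives $\sqrt k\,b_s\le sl+kb$. ∎

**Lemma 2 (screening).** Let $Y=A+Z$ be $m\times p$, with $Z$ standard Gaussian. Suppose $A$ is supported on $I\times J\subset[m]\times[p]$, with $|I|\le k$ and $|J|\le l$. Fix $s\le r$ and an integer $\theta\ge0$, and let $R=\mathrm{Top}_{\theta,m_s}(Y)$. With probability at least $1-4e^{-t}$,
$$\|A_{R^c}\|_F^2\lesssim kl\theta+a_s\sqrt{pe^{-\theta/2}}+k\log(em/k).$$

*Proof.* We may assume $j:=m_s<m$. Then $2k\le j\le3k^2$, $j\ge k^2/s^2$ and $s^2x>1$. Put $L=\log(em/j)$ and $v=pe^{-\theta/2}$. We have
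$$L\le\log(em/k),\qquad k\sqrt L\lesssim a_s,\qquad t\lesssim L+\log(3k^2)\lesssim kL.\tag{9}$$

For $z\sim N(0,1)$, let $f(z)=(z^2-\theta)_+$ and $\mu=\mathbb Ef(z)\le1$. Since $\mathbb P(f(z)>u)\le e^{-(\theta+u)/2}$, we have $\mathbb Ef(z)^h\le e^{-\theta/2}2^hh!$ for $h\ge1$. By Bernstein's inequality, a sum of $N$ independent copies of $f(z)-\mu$ exceeds
$$4\sqrt{Ne^{-\theta/2}u}+2u\tag{10}$$
with probability at most $e^{-u}$. The same holds for its negative.

Let $F_i$ be the score of row $i$ minus $p\mu$.

*Rows outside $I$.* Take $u=\log(2em/j)+t/k\lesssim L$ and $\xi=4\sqrt{vu}+2u$. Let $h=\lceil j/2\rceil\ge k$. The probability that at least $h$ rows outside $I$ have $F_i>\xi$ is at most
$$\binom mhe^{-uh}\le(eme^{-u}/h)^h\le e^{-t}.$$
Outside this event, fewer than $j/2+k\le j$ rows in total have $F_i>\xi$. Hence $F_i\le\xi$ for every $i\notin R$.

*Rows in $I$.* Fix $B\subset I$, and put $u'=k+t\lesssim kL$. On $B\times J$, use $f(Y_{ic})-\mu\ge Y_{ic}^2-1-\theta$, expand the square, and apply the Gaussian and chi-square lower tails. On $B\times J^c$, use (10). With probability at least $1-3e^{-u'}$,
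$$\sum_{i\in B}F_i\ge\|A_B\|_F^2-2\sqrt{2u'}\|A_B\|_F-2\sqrt{k|J|u'}-kl\theta-4\sqrt{kvu'}-2u'.$$
By a union bound, this holds for all $B\subset I$ with probability at least $1-3e^{-t}$.

Take $B=I\setminus R$. The left side is at most $k\xi$, so
$$\|A_{R^c}\|_F^2\lesssim kl\theta+k\sqrt{vL}+kL+k\sqrt{|J|L}.$$
If $\theta=0$, then $|J|\le v$. If $\theta\ge1$, then $\sqrt{|J|L}\le l\theta+L$. In both cases the last term is absorbed by the others, and (9) finishes the proof. ∎

The next lemma is the key step. A single set of $O(k)$ rows captures the signal in every block and in every norm $\|\cdot\|_{(s)}$. The price is the geometric mean of the block's dimensions, and the entropy term is not multiplied by $s$.

**Lemma 3 (selection).** Consider at most $(mn)^3$ blocks $(R,Y)$ with $Y=A+Z$, where $R$ and $A$ are deterministic and $Z$ is standard Gaussian. Different blocks may be dependent. Suppose the nonzero rows of every $A$ lie in one set $I\subset[m]$ with $|I|\le k$.

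With probability at least $1-C(mn)^{-3}$, the selected set has $|S|\le4k$, and for every block and every $s\le r$,
$$\|A_{R\setminus S}\|_{(s)}^2\lesssim s\sqrt{(N+t)(p+t)}+sk+k\log(em/k).\tag{11}$$
Moreover, $\|Y_{R\setminus S}\|^2\lesssim N+p+t$ always holds.

*Proof.* For each block we use $O(r)$ events, each with failure probability $O(e^{-t})$. A union bound gives the stated probability.

*Step 1: $w=\mathbf 1_I$ is feasible.* Suppose $p\le N$. By (8),
$$\big\|Z_{R\setminus I}^\top Z_{R\setminus I}-|R\setminus I|\,I_p\big\|\le\tau.\tag{12}$$
So $\mathbf 1_I$ satisfies (6).

Suppose $p>N$. Let $Q$ be an orthonormal basis of the row space of $A$; it has at most $N$ columns. By (7) and (8),
$$\|ZZ^\top-pI_N\|\le\tfrac7{20}\tau,\qquad \|ZQ\|^2\le(2\sqrt N+\sqrt{2t})^2\le\tfrac6{20}\tau .$$
Since $A=AQQ^\top$, we have $AZ^\top+ZA^\top\succeq-\frac12AA^\top-2ZQQ^\top Z^\top$. Therefore
$$G\succeq\tfrac12AA^\top.\tag{13}$$
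In particular $G_+=G$, and (6) is equivalent to $D^{1/2}GD^{1/2}\preceq2\tau I_N$. The principal submatrix of $G$ on $R\setminus I$ involves only noise and has norm at most $2\tau$. So $\mathbf 1_I$ again satisfies (6).

It follows that the computed $w$ has $\sum_iw_i\le k+1\le2k$. Hence $|S|\le4k$.

*Step 2: blocks with $p>N$.* By (6) and (13), $\|D^{1/2}A\|^2\le4\tau$. Since $1-w_i>1/2$ outside $S$, we get $\|A_{R\setminus S}\|^2\le8\tau$. This implies (11).

*Step 3: blocks with $p\le N$.* There are at most $(em/k)^{2k}$ subsets of $[m]$ of size at most $2k$. So (7) gives
$$\zeta^2:=\max_{B\subset R,\ |B|\le2k}\|Z_B\|_{(s)}^2\lesssim s(k+p)+k\log(em/k)+t .$$

Let $Q$ be any matrix with $s'=s\wedge p$ orthonormal columns in $\mathbb R^p$. Denote the rows of $Y$ and $Z$ by $Y_i$ and $Z_i$. Then
$$\sum_{i\in R}(1-w_i)\|Y_iQ\|^2\le s'(N+\tau),\qquad \sum_{i\in R\setminus I}\|Z_iQ\|^2\ge s'(N-k-\tau),\qquad \sum_{i\in R}w_i\|Z_iQ\|^2\le\zeta^2 .$$
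The first inequality follows from (6), and the second from (12). The third holds because $0\le w_i\le1$ and $\sum_i w_i\le2k$.

Since $Y_i=Z_i$ outside $I$, subtraction cancels the term $s'N$:
$$\sum_{i\in R\cap I}(1-w_i)\|Y_iQ\|^2\le s(k+2\tau)+\zeta^2 .$$
Let $B=(R\cap I)\setminus S$. Maximizing over $Q$ gives $\|Y_B\|_{(s)}^2\le2s(k+2\tau)+2\zeta^2$. Finally,
$$\|A_{R\setminus S}\|_{(s)}=\|A_B\|_{(s)}\le\|Y_B\|_{(s)}+\zeta .$$
As $p,t\le\tau$, this proves (11).

*Step 4: the deterministic bound.* If $p\le N$, then (6) gives $\|Y_{R\setminus S}\|^2\le2(N+\tau)$. If $p>N$, then (6) and $G\preceq G_+$ give $\|Y_{R\setminus S}\|^2\le p+3\tau$. ∎

## 5. Proof of Theorem 1

Each lemma is applied conditionally on the copies used earlier in the algorithm. All the events below hold together with probability at least $1-C(mn)^{-3}$.

### Step 1: the pilot estimator

Fix $s\le r$. Take $\theta=0$ if $y\le1$, and $\theta=\lceil2\log y\rceil$ otherwise. Since $x\ge y$,
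$$kl\theta\lesssim kl\log(1+y)\le ab,\qquad \sqrt{ne^{-\theta/2}}\le l\wedge\sqrt n\lesssim b .$$

Consider the candidate $(R,K)$ that screens rows first, with parameters $(\theta,m_s,n_s)$. Applying Lemma 2 to the rows and then to the columns gives
$$\|M-M_{RK}\|_F^2\lesssim H+a_sb+b_s\sqrt{m_s}.$$
Lemma 3 and Lemma 1(c) give $|S|\le4k$, $|T|\le4l$ and
$$\|M_{R\setminus S,\,K}\|_{(s)}^2+\|M_{R,\,K\setminus T}\|_{(s)}^2\lesssim s\sqrt{m_sn_s}+\psi_s .$$
By Lemma 1(a), (b) and (d),
$$\begin{aligned}\sqrt{m_s}\,(b_s+s\sqrt{n_s})&\lesssim(\sqrt k+a_s/s)(b_s+s\sqrt l)\\&=\sqrt k\,b_s+s\sqrt{kl}+a_sb_s/s+a_s\sqrt l\ \lesssim\ a_sb+s(k+l).\end{aligned}$$
The triangle inequality now yields
$$\|M_{S^c}\|_{(s)}^2+\|(M^\top)_{T^c}\|_{(s)}^2\lesssim\psi_s+a_sb.\tag{14}$$

By (7), $\|(Z_4)_{ST}\|\le\delta$. Hence $\widetilde M$ has rank at most $r$, and $\|\widetilde M-M_{ST}\|\le2\delta$. Also $s\delta^2\lesssim s(k+l+t)\lesssim\psi_s$. Therefore
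$$\|\widetilde M-M\|_{(s)}^2\lesssim\psi_s+a_sb\qquad(s\le r).$$
Taking $s=1$ and $s=r$, and using $\operatorname{rank}(\widetilde M-M)\le2r$, we obtain
$$\|\widetilde M-M\|^2\lesssim\Lambda,\qquad\|\widetilde M-M\|_F^2\lesssim\psi_r+a_rb.\tag{15}$$

### Step 2: the refinement

The matrix $M\widetilde V$ has at most $k$ nonzero rows and at most $r$ columns. Given the first four copies, $Z_5\widetilde V$ and $Z_6\widetilde V$ are independent standard Gaussian matrices.

Apply Lemma 2 with $\theta=0$, and Lemma 3 to the block with $j=m_s$. We get $|S'|\le4k$ and
$$\|M_{S'^c}\widetilde V\|_{(s)}^2\lesssim\sqrt r\,a_s+s\sqrt{(m_s+t)(r+t)}+\psi_s\lesssim\sqrt r\,a_s+\psi_s.\tag{16}$$
The last inequality uses Lemma 1(b), (c) and $r\le k$.

We now remove $\widetilde V$ from (16). We claim that
$$M_{S'^c}=F_1+F_2,\qquad\|F_1\|_{(s)}^2\le\tfrac43\|M_{S'^c}\widetilde V\|_{(s)}^2\ \text{ for all }s,\qquad\operatorname{rank}F_2\le\omega.\tag{17}$$
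This is trivial if $M=0$ or $\omega=r$.

Otherwise, (15) and the choice of $C_0$ show that at most $\omega$ singular values of $M-\widetilde M$ exceed $d/2$. Let $M=U\Sigma V^\top$ be a compact singular value decomposition. Let $P^\perp$ be the projection onto the orthogonal complement of the span of $\widetilde V$. Since $\widetilde MP^\perp=0$,
$$E:=V^\top P^\perp=\Sigma^{-1}U^\top(M-\widetilde M)P^\perp .$$
So at most $\omega$ singular values of $E$ exceed $1/2$. Consequently
$$V^\top\widetilde V\widetilde V^\top V=I-EE^\top\succeq\tfrac34\Pi$$
for an orthogonal projection $\Pi$ of corank at most $\omega$.

Put $F_1=U_{S'^c}\Sigma\Pi V^\top$ and $F_2=U_{S'^c}\Sigma(I-\Pi)V^\top$. Then
$$F_1F_1^\top\preceq\tfrac43(M_{S'^c}\widetilde V)(M_{S'^c}\widetilde V)^\top,$$
which proves (17). The largest singular value of $M$ has played no role. The same argument applies to the columns.

### Step 3: the final estimator

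Put $\bar S=S\cup S'$ and $\bar T=T\cup T'$. Their sizes are at most $8k$ and $8l$. As in Step 1, $\widehat M$ has rank at most $r$, and $\|\widehat M-M_{\bar S\bar T}\|_{(s)}^2\lesssim\psi_s$. Write
$$\Delta=(\widehat M-M_{\bar S\bar T})-M_{\bar S^c}-M_{\bar S,\bar T^c}.$$
Deleting rows or columns cannot increase singular values, so (14) gives (3).

By (16), (17) and their column versions, $\Delta=\Delta_1+\Delta_2$, where $\operatorname{rank}\Delta_2\le2\omega$ and $\|\Delta_1\|_{(s)}^2\lesssim\psi_s+\sqrt r(a_s+b_s)$. Weyl's inequality $\sigma_{2\omega+j}(\Delta)\le\sigma_j(\Delta_1)$ gives (4).

### Step 4: Schatten norms

Recall that $\operatorname{rank}\Delta\le2r$.

*The case $q\le2$.* Since $r\le k$, we have $\log(1+r^2x)\le\log r+\log(em/k)$. Hence $\sqrt r\,a_r\lesssim\psi_r$, and likewise $\sqrt r\,b_r\lesssim\psi_r$.

By (4), the squared singular values after the first $2\omega$ sum to $O(\psi_r)$. By Hölder's inequality, they contribute $O(r^{2/q-1}\psi_r)=O(\Psi_q)$ to $\|\Delta\|_q^2$. If $\omega>0$, then by (3) the first $2\omega$ contribute $O(\omega^{2/q-1}(\psi_r+a_rb))$. This proves (5).

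*The case $q>2$.* Put $s_0=\lceil k/\sqrt m\rceil$. We always have $a_s/s\le a$. For $s>s_0$, since $s_0^2x\ge1$,
$$a_s\le a_{s_0}\sqrt{1+3\log(s/s_0)}\le s_0a\sqrt{1+3\log(s/s_0)} .$$
As $q/2>1$, summing gives
$$\big\|(a_s/s)_{s\le r}\big\|_{\ell^{q/2}}\le C_q\rho_k^{2/q}a,\qquad\big\|(1/s)_{s\le r}\big\|_{\ell^{q/2}}\le C_q .$$
The analogous bound holds for $b_s$. Now use $\sigma_s(\Delta)^2\le\|\Delta\|_{(s)}^2/s$ and
$$\|\Delta\|_q^2\le2\big\|(\sigma_s(\Delta)^2)_{s\le r}\big\|_{\ell^{q/2}}.$$
Then (5) follows from (4) when $\omega=0$, and from (3) otherwise.

### Step 5: expectation

The pair $([m],[n])$ is always a candidate. The deterministic part of Lemma 3 therefore gives, on every outcome,
$$\|\Delta\|\le C\sqrt{m+n}+2\|Z_3\|+\|Z_7\| .$$
Hence $\mathbb E\|\Delta\|_q^4\lesssim(m\wedge n)^4(m+n)^2\lesssim(mn)^3$. By Cauchy–Schwarz, the exceptional event contributes $O(1)$ to the risk. ∎

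## 6. Proof of Theorem 2

**Upper bound.** Define the norm
$$\mathcal N(A)=\max\big\{\|A_{ST}\|_{(s)}/\sqrt{\psi_s}:\ s\le r,\ |S|\le2k,\ |T|\le2l\big\}.$$
The maximum has at most $re^{2H}\le e^{3H}$ terms, so (7) gives $\mathbb E\mathcal N(Z)^2\lesssim1$.

Let $M^*$ minimize $\mathcal N(X-M')$ over $M'\in\mathcal F(0)$. The difference $M^*-M$ is supported on a $2k\times2l$ block, so $\|M^*-M\|_{(s)}^2\le4\mathcal N(Z)^2\psi_s$ for all $s\le r$. Summing as in Step 4 gives risk at most $C_q\Psi_q$.

**Lower bound.** The classes $\mathcal F(d)$ shrink as $d$ grows, so it suffices to prove the last assertion of the theorem. Consider
$$M=\begin{pmatrix}dI_r&0\\B&0\end{pmatrix},\qquad B\in\mathbb R^{(m-r)\times r},\tag{18}$$
where $B$ has at most $k'=k-r$ nonzero rows. Note that $k'\ge k/2\ge r$. This matrix has rank $r$, and its nonzero singular values lie in $[d,(d^2+\|B\|^2)^{1/2}]$.

We put a prior on $B$. Fix $r'\in\{1,r\}$, and take $k'$ disjoint groups of $g$ rows. Independently in each group, choose one row uniformly and fill its first $r'$ entries with independent signs times $\mu$. All other entries are zero. We use two choices:

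- (i) $g=1$ and $\mu=1$;
- (ii) $g=\lfloor m/k\rfloor$ and $r'\mu^2=\frac12\log g$, provided $g\ge2$.

Let $B'$ be a conditionally independent draw from the posterior.

In case (i), any guess of a given sign is wrong with probability bounded below. In case (ii), any guess of the chosen row in a given group is correct with probability at most
$$(e^{r'\mu^2}/g)^{1/2}\le2^{-1/4}.$$
To see this, change measure to the model with that group's signal removed and apply Cauchy–Schwarz. In that model the guess is correct with probability $1/g$, and the likelihood ratio has second moment $e^{r'\mu^2}$.

In both cases, then, $\mathbb E\|B-B'\|_F^2\gtrsim k'r'\mu^2$. Since $\|B-B'\|_F^2\le4k'r'\mu^2$ always, we have $\|B-B'\|_F^2\gtrsim k'r'\mu^2$ with probability at least a constant $c_1>0$.

A $k'\times r'$ matrix of independent signs has expected operator norm $O(\sqrt{k'})$. So, by Markov's inequality, with probability at least $c_1/2$ we have both
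$$\|B-B'\|_F^2\gtrsim k'r'\mu^2\qquad\text{and}\qquad\|B\|^2\vee\|B'\|^2\lesssim k'\mu^2\lesssim H.$$
On this event, $B$ and $B'$ both give matrices in the required class. Also, at least $cr'$ singular values of $B-B'$ are at least $c\mu\sqrt{k'}$. Hence $\|B-B'\|_q^2\gtrsim r'^{2/q}k'\mu^2$.

Any estimator is at distance at least $\frac12\|B-B'\|_q$ from one of $B$ and $B'$, and the two are exchangeable given the data. So the minimax risk is $\gtrsim r'^{2/q}k\mu^2$.

Choice (i) with $r'=r$ gives $r^{2/q}k$. Choice (ii), with the better value of $r'$, gives $r^{(2/q-1)_+}k\log g$. Together they give $r^{2/q}k+r^{(2/q-1)_+}k\log(em/k)$ up to a constant. Transposing gives the terms in $l$. ∎

## 7. Proof of Theorem 3

We hide a planted biclique among independent decoys. A Hadamard sign pattern lets us spread its energy over a chosen number of singular values.

Let $N,p$ grow as positive powers of $n$, let $h$ be a power of two, and let $\rho$ be a positive integer. Suppose
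$$k_0\ll\sqrt N,\quad l_0\ll\sqrt p,\quad\rho k_0\ll N,\quad\rho l_0\ll p,\quad h\ll k_0\wedge l_0,\quad\rho\ll k_0l_0.\tag{19}$$
Let $\mathsf Q$ be the $h\times h$ Sylvester Hadamard matrix, and let $W$ be its periodic extension to an $N\times p$ sign matrix. For $j\le\rho$, draw independent uniform subsets $I_j\subset[N]$ and $J_j\subset[p]$ of sizes $k_0$ and $l_0$. With $\circ$ denoting the entrywise product, put
$$\mu=\frac1{\log n},\qquad B_j=\mu\,W\circ(\mathbf 1_{I_j}\mathbf 1_{J_j}^\top),\qquad B=\sum_{j\le\rho}B_j,$$
$$\lambda=\mu\sqrt{k_0l_0},\qquad\nu=(\rho h)^{1/q}\lambda/\sqrt h .$$

**Lemma 4.** Assume (19).

- (a) With probability $1-o(1)$, every signed sum $\sum_j\pm B_j$ has rank $\rho h$, and all its nonzero singular values are $(1+o(1))\lambda/\sqrt h$.
- (b) Under BPC, no randomized polynomial-time estimator based on $B+Z$ has $\|\widehat B-B\|_q/\nu\to0$ in probability.

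*Proof.* (a) Let $U$ be the $N\times\rho h$ matrix whose columns are the indicators of the sets $I_{j,c}=\{i\in I_j:i\equiv c\bmod h\}$. Define $V$ likewise from the $J_j$. For signs $\epsilon_j$,
$$\sum_j\epsilon_jB_j=\mu\,U(\operatorname{diag}(\epsilon)\otimes\mathsf Q)V^\top .$$

A diagonal entry of $U^\top U$ is hypergeometric with mean $(1+o(1))k_0/h\gg1$. The off-diagonal entries in its row sum to $\sum_{j'\ne j}|I_{j,c}\cap I_{j'}|$. Given $I_j$, this is a sum of independent hypergeometric variables with mean at most $|I_{j,c}|\rho k_0/N\ll|I_{j,c}|$.

Chernoff bounds, a union bound and Gershgorin's theorem now show that, with probability $1-o(1)$, all eigenvalues of $U^\top U$ are $(1+o(1))k_0/h$. Similarly, those of $V^\top V$ are $(1+o(1))l_0/h$. All singular values of $\mathsf Q$ equal $\sqrt h$, which proves (a).

(b) Suppose such an estimator exists. Keep only its top $\rho h$ singular values, and clip them at $2\lambda/\sqrt h$. By Mirsky's inequality, this is a nearest point, in Schatten-$q$ norm, among matrices with those rank and norm bounds. On the event in (a), $B$ is such a matrix, so the error at most doubles. We may therefore assume $\|\widehat B\|_F\le2\sqrt\rho\,\lambda$ always.

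Choose $\epsilon_j$ to be the sign of $\langle B_j,\widehat B-B\rangle$. By (a) and Schatten duality, with probability $1-o(1)$,
$$\sum_j|\langle B_j,\widehat B-B\rangle|\le o(\nu)\,(\rho h)^{1-1/q}\lambda/\sqrt h=o(\rho\lambda^2).$$
The summands are exchangeable. So $|\langle B_1,\widehat B-B\rangle|\le\lambda^2/2$ with probability $1-o(1)$. Also $\langle B_1,B\rangle\ge\lambda^2$, because $\langle B_1,B_j\rangle\ge0$ for every $j$. Thus
$$\mathbb P\big(\langle B_1,\widehat B\rangle\ge\lambda^2/2\big)\to1.\tag{20}$$

Now take a BPC instance and convert it to Gaussian data, following [5, 14]. Let $P_1$ be $N(\sqrt2\mu,1)$ conditioned on $(-\infty,1/(3\mu)]$. For large $n$, its density is at most twice the standard normal density. Hence $P_0=2N(0,1)-P_1$ is a probability measure. Both measures can be sampled by rejection.

Replace each bit $\beta$ by an independent sample from $P_\beta$. Fair bits become exactly standard normal. Planted bits become $N(\sqrt2\mu,1)$, up to total variation $e^{-\Omega(\log^2n)}$ each.

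Multiply the result entrywise by $W$, and split it into two copies $Y,Y'$ as in Section 3. Up to total variation $o(1)$, these have independent standard Gaussian noise. Their common mean is $0$ under the null and $B_1$ under the alternative.

Generate $B_2,\dots,B_\rho$, and apply the estimator to $Y+\sum_{j\ge2}B_j$. Reject the null if $\langle\widehat B,Y'\rangle>\lambda^2/4$.

Given $\widehat B$, the noise in this statistic is centered Gaussian with standard deviation at most $2\sqrt\rho\,\lambda$. This is $o(\lambda^2)$ by (19). The signal part is zero under the null. Under the alternative, it is at least $\lambda^2/2$ with probability $1-o(1)$, by (20). Both error probabilities tend to zero, contradicting BPC. ∎

*Proof of Theorem 3.* If $\Psi_q+\Xi_q\doteq\Psi_q$, then Theorem 2 suffices. So assume
$$\Xi_q\gg\Psi_q\ge r^{2/q}(k+l).\tag{21}$$

Put $\bar k=k\wedge\sqrt m$ and $\rho=\rho_k$. Then $a\doteq\bar k$, $a_r\doteq\rho\bar k$ and $\rho\bar k\le2k$. In each case below we specify $\bar l$ and set
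$$k_0=\lfloor n^{-\eta}\bar k\rfloor,\qquad l_0=\lfloor n^{-\eta}\bar l\rfloor,$$
where $0<\eta<\varepsilon/4$ is a sufficiently small constant.

In each case we check three facts:

- the conditions (19) hold;
- $B$ embeds in a member of $\mathcal F(d)$ with probability $1-o(1)$;
- $\nu^2\ge n^{-4\eta-o(1)}\Xi_q$.

By Markov's inequality, an estimator with risk $O(n^{-\varepsilon}\Xi_q)$ would then contradict Lemma 4(b).

**Weak signal: $d^2\ll\Lambda$.** Take $N=m$, $p=n$, $M=B$ and $\bar l=l\wedge\sqrt n\doteq b$. Since $x\ge y$, we have $\rho\bar l\le\rho_l\bar l\le2l$.

If $q>2$, then (21) gives $\bar k\bar l\gg k+l$. Hence $\Lambda\doteq\bar k\bar l$, and $\lambda^2\gg d^2$ for small $\eta$. Take $h=1$. Then $\nu^2\doteq n^{-2\eta}\Xi_q$.

If $q\le2$, then (21) and $\omega\le r$ give $\rho\bar k\bar l\gg r(k+l)$. Again $\Lambda\doteq\bar k\bar l$ and $\lambda^2\gg d^2$. Moreover $\omega\doteq r\wedge(\rho\bar k\bar l/d^2)$. Let $h$ be the largest power of two not exceeding $(r/\rho)\wedge(\lambda^2/(4d^2))$. Then $\rho h\ge n^{-2\eta-o(1)}\omega$, so
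$$\nu^2=(\rho h)^{2/q-1}\rho\lambda^2\ge n^{-4\eta-o(1)}\Xi_q .$$

For both ranges of $q$ we have $\bar k\bar l\gg h(k+l)$, with a margin in the exponent that does not depend on $\eta$. This gives $h\ll\bar k\wedge\bar l$ and $\rho\ll\bar k\bar l$. So (19) holds for small $\eta$.

The support of $B$ has at most $\rho k_0\le k$ rows and $\rho l_0\le l$ columns. By Lemma 4(a), with probability $1-o(1)$ its rank is $\rho h\le r$ and its nonzero singular values are at least $d$. Thus $B\in\mathcal F(d)$.

**Strong signal: $d^2\ge C_0\Lambda$.** Here (21) forces $q>2$. This case does not use $x\ge y$, so by symmetry we may assume $\Xi_q\doteq\rho^{2/q}\bar k\sqrt r$.

Take $N=m-r$, $p=r$, $\bar l=\sqrt r$ and $h=1$. By (21), $\bar k\sqrt r\gg k+l$. Therefore
$$\sqrt r\gg k/\bar k\ge\rho/2,\qquad\bar k\gg1,\qquad\rho\ll\bar k\bar l .$$
So $p$ grows as a positive power of $n$, and (19) holds for small $\eta$. Also $\nu^2\doteq n^{-2\eta}\Xi_q$.

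Embed $B$ as in (18). Since $\rho k_0\le k-r$ for large $n$, the resulting $M$ lies in $\mathcal F(d)$, however large $d$ is. Given $B+Z$, we can simulate the remaining entries of $X$. The corresponding block of any estimate of $M$ then estimates $B$ with no larger Schatten error. ∎
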